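# Rigorous Study on Trimerization and Antiferromagnetism in a Correlated Model of Single-Row Al Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the atomic and spin-electronic structures of a stretched single-row wire with one $p$ electron per atom, as in Al, using a three-orbital Hubbard model in which every bond length is free. We prove that, for strong on-site repulsion and under explicit conditions on a single pair of atoms, every ground state is an insulating, defect-free row of spin-3/2 trimers. No period and no mean-field form of the wave function are assumed, and all bounds are uniform in the length of the wire. Well-separated trimers couple antiferromagnetically if the ratio of the Hund coupling to the repulsion is below $(1+\sqrt{11})/10$, and ferromagnetically if it is above. The antiferromagnetic correlation exceeds that of a Néel state.

---

Which structure a one-dimensional metal finally adopts has been a basic question since the work of Fröhlich and Peierls [1]. Their argument shows that some distortion lowers the energy, but it does not compare all distortions. For a single half-filled band, Kennedy and Lieb [2] proved that nothing beyond dimerization occurs, and Lieb and Nachtergaele [3] included the Hubbard repulsion. For longer periods there are exact solutions of integrable chains [4] and constructions of local minima [5], both for noninteracting electrons.

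The infinite single-row atomic wire of aluminum (Al-ISAW) lies outside these results, because it has $\sigma$ and $\pi$ orbitals [6] and becomes magnetic when stretched [7]. Ono and Hirose [8] compared dimerized, trimerized and tetramerized wires in density-functional theory, and found a trimerized insulator with antiferromagnetic (AFM) ordering to be the lowest. Spin-polarized trimers were later found in suspended wires, but the difference of 3 meV between AFM and ferromagnetic (FM) orderings was too small to decide between them [9]. A recent survey of forty elemental chains determined their ground-state geometries in two-atom cells [10]. Cluster formation driven by orbital degeneracy is well known in transition-metal compounds [11,12], and exact trimer states are known for SU(3) chains with specially designed four-site interactions [13]. To our knowledge, however, a trimerized AFM wire has not been shown to be the global ground state of a deformable chain of interacting $\sigma$ and $\pi$ electrons.

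In this Letter, we prove this for a three-orbital model of the Al-ISAW. The comparison of three trial periods in Ref. [8] is replaced by a minimization over all bond lengths and all many-electron states. We find that trimers form because three is the largest number of atoms that can satisfy Hund's rule on every bond, so no special value of a Fermi wave number is needed. We also obtain the exact condition on the Hund coupling under which well-separated trimers couple antiferromagnetically.

Our model is a straight wire of $N$ atoms with the periodic boundary condition, where $N$ is a multiple of six. Atom $j$ has orbitals $a=\sigma,x,y$, occupation $n_j$, excess electron number $q_j=n_j-1$, spin $\mathbf s_j$ and orbital angular momentum $\mathbf l_j$. The length $d_j$ of the bond $(j,j+1)$ ranges over a compact interval. Under a tension $F$, the Hamiltonian is $H=\sum_j(A_j+K_j+B_j)$ with

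$$
\begin{aligned}
A_j&=\tfrac12Uq_j^2+J\left(\tfrac52n_j-2\mathbf s_j^2-\tfrac12\mathbf l_j^2\right),\\
K_j&=-\sum_{a,s}t_a(d_j)\left(c^\dagger_{jas}c_{j+1,as}+{\rm h.c.}\right),\\
B_j&=\epsilon(d_j)(n_{j\sigma}+n_{j+1,\sigma})+V(d_j)-Fd_j .
\end{aligned}\tag{1}
$$

Here $t_x=t_y=t_\pi$, $\epsilon$ is the shift of the $\sigma$ level caused by a neighbor, and $V$ is the elastic energy of the remaining electrons and the cores. All functions are continuous. We take $t_a>0$, since the relative sign of $t_\sigma$ and $t_\pi$ is removed by reversing the $\sigma$ orbital on every second atom.

The term $A_j$ is the standard $p$-shell interaction [14]. It vanishes for $n_j=1$, and its part proportional to $J>0$ is nonnegative. Transferring an electron between neutral atoms costs $U$, $U_D=U+2J$ or $U_S=U+5J$, according as the doubly occupied atom is in the $^3P$, $^1D$ or $^1S$ term.

A ground state means a geometry and an $N$-electron wave function $\psi$ that jointly minimize $\langle H\rangle$. It then also minimizes the energy at its own total length. We work at strong repulsion: $t_a^2/U$, $\epsilon$, $V$, $F$ and $J/U$ are fixed, and $\eta=U^{-1/2}$ is small but nonzero. Constants $C$, and those implied by $O(\cdot)$, are independent of $N$, $U$ and the geometry.

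The hypotheses concern only two neutral atoms, which have 36 states. Let $\Pi$ project on the nine states that are spin triplets with an antisymmetric orbital part, and let $Q=1-\Pi$. Let $\Pi_D$ and $\Pi_S$ project on the spin singlets of total orbital angular momentum 2 and 0, and let $\hat t_i$ multiply orbital $a$ of atom $i$ by $t_a$. The superexchange operator [11] is the restriction of $-K(A_1+A_2)^{-1}K$ to the 36 states. Adding the two directions of hopping gives

$$
h(d)=-2\left(\hat t_1R\hat t_1+\hat t_2R\hat t_2\right),\qquad
R=\frac{\Pi}{U}+\frac{\Pi_D}{U_D}+\frac{\Pi_S}{U_S}.\tag{2}
$$

Put $k(d)=h(d)+B(d)$. We assume that, for some choice of the additive constant in $V$, there are numbers $w,\gamma,\delta_l>0$ and $\delta_s\ge0$, lengths $d_s,d_l$, and a function $0\le\theta(d)\le1$ such that

$$k(d)\ge\theta(d)\,(\gamma Q-w)\quad\text{for all }d,\tag{3}$$

$$\tfrac19{\rm tr}\,\Pi k(d_s)\le-w+\delta_s,\qquad k(d_l)\le\delta_l,\tag{4}$$

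$$\delta<w<\lambda\gamma-\delta,\qquad\text{where }\ \delta=4\delta_s+5\delta_l,\quad\lambda=1-1/\sqrt2 .\tag{5}$$

Thus $w$ is the binding energy that a pair retains under the tension, and $\gamma$ is the cost of violating Hund's rule on a bond. The function $\theta$ is a bond strength, near 1 for short bonds and near 0 for long ones. We verify (3)–(5) below for harmonic springs and exponential hopping.

The nine states of $\Pi$ are the $^3\Pi_u$ and $^3\Sigma_g^-$ terms, which are indeed the lowest terms of Al$_2$. They lie about 174 cm$^{-1}$ apart, while $^1\Sigma_g^+$ is at least 2000 cm$^{-1}$ higher [15]. These values refer to different bond lengths and serve only as motivation.

For three neutral atoms, let $\Omega$ project on the $^4\Sigma$ quartet, which has total spin 3/2 and a totally antisymmetric orbital part. We extend $\Pi$ and $\Omega$ by zero to states containing a charged atom.

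**Theorem.** *Assume (3)–(5). There is $U_0$, independent of $N$, such that for $U\ge U_0$ every ground state consists of $N/3$ consecutive trimers with the following properties.*

*(i) Both bonds inside each trimer have $\theta\ge1-\delta/(2w)>1/2$. Each bond between trimers has $\theta\le\delta/[2(\lambda\gamma-w)]<1/2$.*

*(ii) Each trimer has $\langle\Omega\rangle\ge1-\delta/\gamma$.*

*(iii) Let $\mathbf S_m$ be the spin of trimer $m$. On the bond between trimers $m$ and $m+1$ define*

$$
I_m=\frac4{243}(t_\sigma^2+2t_\pi^2)\left(\frac5{U_D}+\frac1{U_S}-\frac3U\right),\qquad
b_m=\frac{t_\sigma^2+2t_\pi^2}{U}+|\epsilon| .\tag{6}
$$

*If $E_{\rm spin}$ is the ground-state energy of the spin-3/2 Heisenberg ring with couplings $I_m$, then, with an absolute constant $C_1$,*

$$
\sum_mI_m\langle\mathbf S_m\cdot\mathbf S_{m+1}\rangle\le E_{\rm spin}+C_1\sqrt{\delta/\gamma}\,\sum_mb_m .\tag{7}
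$$

*(iv) For this and every other geometry, the lowest energy with $N_e$ electrons satisfies*

$$E(N_e)-E(N)\ge\left(U/2-C\sqrt U\right)|N_e-N| .\tag{8}$$

First we prove the charge gap (iv), which will allow us to use trial states of indefinite electron number. Such a bound is known for the one-band Hubbard model [16]; for completeness we give a proof that covers three orbitals.

Let $v=O(\sqrt U)$ bound $\|K_j\|+\|B_j\|$. For $|\mu|<U/2$, let $E_\mu$ be the minimum of $H_\mu=H-\mu\sum_jq_j$ over all electron numbers. Removing the two bonds at atom $j$ changes $H_\mu$ by at most $2v$ in norm. Therefore

$$\langle H_\mu\rangle\ge E_\mu+U/2-|\mu|-4v\quad\text{in every state with }q_j\ne0.\tag{9}$$

For $N_e\ne N$ some atom is charged. We construct a partition of unity that locates one and is insensitive to hopping.

For a configuration $q$, define heights on the integers by $z_x-z_{x-1}=q_{x\bmod N}$, so that $z_{x+N}=z_x+N_e-N$. For an interval $Y$, let $r(Y)$ be the fraction of its points at which $z$ differs from its most frequent value in $Y$. A hop across bond $b$ changes $z_x$ only for $x\equiv b$, apart from an irrelevant common shift. If $|Y|\le N$, it changes $r(Y)$ by at most $1/|Y|$, and only when $Y$ contains $b$ modulo $N$.

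Let $2^n\le N<2^{n+1}$, and form a tree of intervals, an interval of level $\ell$ having $2^\ell$ points. The root has four children of level $n$, starting at $0$, $2^{n-1}$, $2^n$ and $3\cdot2^{n-1}$. Each interval of level $\ell+1\ge2$ has its left, middle and right halves as children.

Two intervals of equal length that overlap by at least half, and both have $r<1/4$, share their most frequent value. This has two consequences. If $r(Y)>a$ with $a<1/4$, then some child of $Y$ has $r>a$. Also, some child of the root has $r\ge1/4$. Otherwise all four, and the translate of the first by $N$, would share their most frequent value, contradicting $N_e\ne N$.

Set $a_\ell=(1-1/\ell)/4$ and $s_\ell=a_{\ell+1}-a_\ell=1/[4\ell(\ell+1)]$. For a node with children $Y$ of level $\ell$, define vectors

$$u_Y=\max\{r(Y)-a_\ell,0\},\qquad \alpha=u/\max\{|u|,s_\ell\}.$$

For a path $\omega$ from the root to level 1, let $f_\omega(q)$ be the product of the components of $\alpha$ along it. By the two consequences above, $|u|\ge s_\ell$ at every node reached with nonzero amplitude. Hence $\sum_\omega f_\omega^2=1$. If $f_\omega(q)\neq0$, the two heights in the last interval of $\omega$ differ, so an atom determined by $\omega$ is charged.

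A hop changes $u$ by at most $2^{1-\ell}$, and the map $u\mapsto\alpha$ has Lipschitz constant $1/s_\ell$. Changing the factors one level at a time, we find for a hop $q\to q'$ across $b$

$$|f(q)-f(q')|\le\sum_\ell2^{1-\ell}s_\ell^{-1}\sqrt{\pi_\ell(b)} .$$

Here $\pi_\ell(b)$ is the probability, with weights $f_\omega(q)^2$, that the node of level $\ell+1$ contains $b$. The root contains all bonds. Since $\sum_b\pi_\ell(b)\le2^{\ell+1}$ and each bond allows two hops, Minkowski's inequality gives

$$\sum_{q'}|f(q)-f(q')|^2\le2C_0^2,\qquad C_0=8\sqrt2\sum_{\ell\ge1}\ell(\ell+1)2^{-\ell/2}<\infty .$$

We now use the IMS localization formula [17]. The block of $H_\mu-\sum_\omega f_\omega H_\mu f_\omega$ between $q$ and $q'$ is $\frac12|f(q)-f(q')|^2$ times that of $H_\mu$. By Schur's test, this operator has norm at most $C_0^2v$. With (9) we obtain $H_\mu\ge E_\mu+U/2-|\mu|-(4+C_0^2)v$ whenever $N_e\ne N$. The minimum $E_\mu$ is therefore attained at $N_e=N$ for all $|\mu|<U/2-(4+C_0^2)v$, which proves (8).

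To compare different geometries, we need to replace hopping by superexchange on selected bonds, with an error proportional to their number rather than to $N$. Call a pure or mixed state *nearly neutral* if every atom is charged with probability $O(\eta^2)$.

Every ground state $\psi$ is nearly neutral. Indeed, let $p$ be the largest of these probabilities, attained at atom $j$. Since $K_j$ has no matrix element between states of a neutral pair, $|\langle K_j\rangle|\le2v\sqrt{2p}$. Trace out atom $j$ and insert a neutral atom, which removes the expectations of $A_j$, $K_{j-1}$ and $K_j$. By (8) this cannot lower the energy, so $Up/2\le C\sqrt{Up}+C$. Thus $p=O(\eta^2)$.

**Lemma.** *For any geometry and any set $\mathcal B$ of bonds, let $H^{\mathcal B}$ be $H$ with $K_j+B_j$ replaced by $k_j=k(d_j)$ for $j\in\mathcal B$, where $h$ acts as zero on pairs containing a charged atom. There is a number-conserving unitary $W$ such that, for nearly neutral $\varphi$,*

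$$\langle H\rangle_{W\varphi}=\langle H^{\mathcal B}\rangle_\varphi+O(|\mathcal B|\eta).\tag{10}$$

*Both $W$ and $W^\dagger$ preserve near neutrality and change the reduced state of any six consecutive atoms by $O(\eta)$.*

*Proof.* We use a local Schrieffer–Wolff transformation [18]. For one bond, write $K=K_j$ and $A=A_j+A_{j+1}$. Let $P$ project on the states in which both atoms are neutral, and let $\bar P=1-P$. Put

$$X=PKA^{-1}-A^{-1}KP .$$

Then $X$ is anti-Hermitian, $\|X\|=O(\eta)$, and $K+[A,X]=\bar PK\bar P$. Let $G$ be the Hamiltonian with any other bonds already replaced, and let $K'$ be the hopping that remains on the two adjacent bonds. Only terms that meet the two atoms fail to commute with $X$. Taylor's formula therefore gives, in norm,

$$e^{-X}Ge^X=G-K+\bar PK\bar P+Z+O(\eta),\qquad Z=[K+K',X]+\tfrac12[[A,X],X].$$

In a nearly neutral state, $\langle\bar PK\bar P\rangle=O(\sqrt U\eta^2)=O(\eta)$. The operator $Z$ is bounded uniformly in $U$ and acts on four atoms. Its compression to four neutral atoms is $2h-h=h$, because $[K',X]$ changes the charge of an outer atom. Hence $\langle Z\rangle=\langle h\rangle+O(\eta)$.

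Apply this step to the even bonds of $\mathcal B$ and then to the odd ones. The resulting $W$ consists of two layers of two-atom unitaries, each within $O(\eta)$ of the identity. Its commutator with any operator of unit norm on six consecutive atoms is $O(\eta)$. Applied to the projector on $q_j\neq0$, this also shows that all intermediate states are nearly neutral with a common constant. Summing the errors gives (10). ∎

We next show why the wire forms trimers. The reason lies in two inequalities for consecutive bonds,

$$Q_1+Q_2\ge\tfrac12(1-\Omega),\qquad Q_1+Q_2+Q_3\ge\lambda .\tag{11}$$

Both are immediate if an atom is charged, since one $Q_i$ then equals 1. For neutral atoms, let $\tau_i$ and $\tau_i'$ exchange the orbitals and the spins on bond $i$. Then $Q_i\ge(1+\tau_i)/2$ and $Q_i\ge(1-\tau'_i)/2$.

In the two-dimensional representation of $S_3$, the sum of the two adjacent transpositions has eigenvalues $\pm1$. Thus $Q_1+Q_2\ge1/2$ in every symmetry sector except that with a totally antisymmetric orbital part and a totally symmetric spin part. This is the first inequality.

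For four atoms, the eigenvalues of $\tau_1+\tau_2+\tau_3$ in the representations $[4]$, $[3,1]$, $[2,2]$ and $[2,1,1]$ of $S_4$ are, respectively,

$$\{3\},\qquad\{1,\,1\pm\sqrt2\},\qquad\{\pm\sqrt3\},\qquad\{-1,\,-1\pm\sqrt2\}.$$

The totally antisymmetric representation is absent, because there are only three orbitals. The minimum is $-1-\sqrt2$, which gives the second inequality. The absence of this representation is also familiar from SU(3) trimer chains [13].

Now fix a ground state $\psi$. Call bond $j$ *bound* if $\gamma\langle Q_j\rangle_\psi<w$, and *broken* otherwise. By (3), up to $O(\eta)$,

$$\langle k_j\rangle\ge\gamma\langle Q_j\rangle-w\ \ \text{(bound)},\qquad\langle k_j\rangle\ge0\ \ \text{(broken)}.\tag{12}$$

The broken bonds divide the ring into clusters. Call a cluster *defective* unless it has exactly three atoms; a ring without broken bonds is also defective. Suppose that the number $N_d$ of atoms in defective clusters is positive. It is necessarily a multiple of three.

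Let $\mathcal B$ consist of the bonds with at least one end in a defective cluster, so that $|\mathcal B|\le2N_d$. The other atoms form open segments of trimers, and there are no more segments than defective clusters. Put $\varphi=W^\dagger\psi$, and let $E_{\rm seg}$ be the expectation in $\varphi$ of all terms internal to the segments.

A cluster of $n$ atoms contains $\lfloor(n-1)/3\rfloor$ disjoint triples of consecutive bound bonds. We drop the nonnegative $A_j$ of the defective atoms and use (10)–(12) to obtain

$$\langle H\rangle_\psi\ge E_{\rm seg}+\sum_{\rm defective}\left[-w(n-1)+\lambda\gamma\left\lfloor\frac{n-1}3\right\rfloor\right]-CN_d\eta .\tag{13}$$

We build a competing ring as follows. Keep each segment, with its bond lengths and its reduced state in $\varphi$. Regroup the $N_d$ defective atoms into $N_d/3$ trimers with bond length $d_s$, each in the state $\Omega/4$. Join all pieces by bonds of length $d_l$. Each piece has a state commuting with its electron number, so their product is a well-defined, nearly neutral state.

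The two-atom reduced state of $\Omega/4$ is $\Pi/9$. We apply the Lemma to the new bonds and use (4). The resulting trial state has energy at most

$$E_{\rm seg}+\sum_{\rm defective}\left[\frac{2n}3(\delta_s-w)+\left(\frac n3+1\right)\delta_l\right]+CN_d\eta .\tag{14}$$

Let $g_n$ be the bracket in (13) minus that in (14). Then $g_1\ge2(w-\delta)/3$ and $g_2=(w-\delta)/3$. For $n\ge4$, put $m=\lfloor(n-1)/3\rfloor$. Since $n\le3m+3\le6m$,

$$g_n=m\lambda\gamma-\frac{n-3}3w-\frac{2n}3\delta_s-\left(\frac n3+1\right)\delta_l\ge m(\lambda\gamma-w-\delta).$$

For a ring without broken bonds, the lower bound is $N(\lambda\gamma/3-w)$, and the difference is at least $N(\lambda\gamma-w-\delta)/3$. In all cases the competing ring is lower in energy by at least

$$N_d\left[\tfrac16\min\{w-\delta,\ \lambda\gamma-w-\delta\}-C\eta\right].$$

By (5), this is positive above a threshold $U_0$ independent of $N$. By (8), the new geometry has an $N$-electron state at least as low as the trial state. This contradicts minimality, so every cluster is a trimer.

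To obtain (i) and (ii), perform the same replacement on one trimer, with $\mathcal B$ consisting of its two inner and two outer bonds. Using (3) on the inner bonds and (12) on the outer ones, we find for large $U$

$$\sum_{j=1,2}\left[(1-\theta_j)w+\theta_j\gamma\langle Q_j\rangle\right]\le2\delta_s+2\delta_l+C\eta\le\delta/2 .\tag{15}$$

Hence $\theta_j\ge1-\delta/(2w)$. Since the inner bonds are bound, each bracket is also at least $\gamma\langle Q_j\rangle$. Thus $\gamma\langle Q_1+Q_2\rangle\le\delta/2$, and the first inequality in (11) gives (ii).

For an outer bond, the second inequality in (11) now gives

$$\gamma\langle Q\rangle-w\ge\lambda\gamma-w-\delta/2>(\lambda\gamma-w)/2 .$$

Changing only this bond length to $d_l$ cannot lower the energy. The Lemma, with (3) and (4), therefore yields $\theta(\gamma\langle Q\rangle-w)\le\delta_l+C\eta\le\delta/4$. This completes the proof of (i).

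We turn to the magnetic structure. When two adjacent trimers are in their quartets, the orbital state of the two facing atoms is the identity divided by 9. The partial trace of $R$ over the orbitals of one atom is proportional to the orbital identity of the other, by rotational invariance. The orbital average of (2) is therefore

$$-\frac4{27}(t_\sigma^2+2t_\pi^2)\left[\frac3U\left(\frac34+\mathbf s\cdot\mathbf s'\right)+\left(\frac5{U_D}+\frac1{U_S}\right)\left(\frac14-\mathbf s\cdot\mathbf s'\right)\right].$$

Within a quartet, the spin of an atom is equivalent to $\mathbf S/3$, and $B$ averages to a constant. The compression of $k$ to the two quartets is thus $c_m+I_m\mathbf S_m\cdot\mathbf S_{m+1}$, with $I_m$ as in (6). Apart from the scalar $V-Fd$, the norm of $k$ is at most an absolute constant times $b_m$. In any state where both trimers have $\langle\Omega\rangle\ge1-2\delta/\gamma$, it follows that

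$$\langle k\rangle=c_m+I_m\langle\mathbf S_m\cdot\mathbf S_{m+1}\rangle+O\!\left(b_m\sqrt{\delta/\gamma}\right),\tag{16}$$

with an absolute implied constant.

Let $\mathcal B$ now be the set of bonds between trimers, and let $\varphi=W^\dagger\psi$. We change the spins without changing the internal energy of any trimer. The reduced state of trimer $m$, averaged over spin rotations, has the form $(\mathbb 1/4)\otimes\rho_m'+\rho_m''$. The first term is its whole $S=3/2$ component, so ${\rm tr}\rho''_m\le2\delta/\gamma$ for large $U$. The map

$$\xi\mapsto\xi\otimes\rho'_m+({\rm tr}\,\xi)\rho_m''$$

from states of a spin 3/2 to states of the trimer is completely positive and trace preserving. Apply the product of these maps to a ground state of the Heisenberg ring, and call the result $\varphi'$.

Every spin-invariant operator of one trimer has the same expectation in $\varphi'$ as in $\varphi$. This includes its Hamiltonian, $\Omega$ and the charge projectors. Moreover, $\langle\mathbf S_m\cdot\mathbf S_{m+1}\rangle_{\varphi'}$ differs from the Heisenberg value by $O(\delta/\gamma)$. The Lemma and (8) give

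$$\sum_{j\in\mathcal B}\langle k_j\rangle_\varphi\le\sum_{j\in\mathcal B}\langle k_j\rangle_{\varphi'}+O(N\eta).$$

Insert (16) on both sides and return from $\varphi$ to $\psi$. The errors $O(N\eta)$ are absorbed for large $U$, since $b_m$ has a positive lower bound. This proves (7) and completes the proof of the Theorem. ∎

The sign of $I_m$ does not depend on the bond length or on $t_\sigma/t_\pi$. With $y=J/U$, the condition $I_m>0$ reads $10y^2-2y-1<0$, that is,

$$J/U<(1+\sqrt{11})/10\simeq0.43 .\tag{17}$$

In this case, put adjacent pairs of spins in the state $c\,|\frac32,-\frac32\rangle-s\,|\frac12,-\frac12\rangle$, with $s=1/4$ and $c=\sqrt{15}/4$. The correlation is $-\frac94+2s^2-3sc$ within a pair and $-(\frac32-s^2)^2$ between pairs. Averaging over the two pairings of the ring gives $E_{\rm spin}<-2.45\sum_mI_m$.

Suppose that $|\epsilon|$ is bounded by a fixed multiple of $(t_\sigma^2+2t_\pi^2)/U$ and that $\delta/\gamma$ is small enough. Then (7) shows that the mean of $\langle\mathbf S_m\cdot\mathbf S_{m+1}\rangle$, weighted by $|I_m|$, is below $-2.4$. Unentangled spins 3/2 cannot go below the Néel value $-9/4$. If the inequality (17) is strictly reversed, then $E_{\rm spin}=\frac94\sum_mI_m$ and the same mean exceeds $2.2$. Equation (17) is thus the exact boundary between AFM and FM coupling in the limit of well-separated trimers.

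Finally, we give an explicit range of tension in which the hypotheses hold. Let $d\ge d_0$ and

$$\frac{t_\pi^2}U=e(d)=e_0\exp\!\left[-\frac{2(d-d_0)}\rho\right],\qquad t_\sigma=2t_\pi,\qquad\epsilon=5e(d),\qquad J=\frac U4 .$$

The levels of the pair follow from (2) and are listed in Table I. For singlets with both electrons in the same type of orbital we have used $R\le1/U_D$.

**TABLE I.** Levels of $h+\epsilon(n_{1\sigma}+n_{2\sigma})$. The sign $\pm$ is the symmetry of the orbital part. The last row gives a diagonal operator lower bound.

| State | $h$ | With $\sigma$, in units of $e(d)$ | $\pi$ only, in units of $e(d)$ |
|---|---|---|---|
| triplet, $a\ne b$, $-$ | $-(t_a+t_b)^2/U$ | $-4$ | $-4$ |
| triplet, $a\ne b$, $+$ | $-(t_a-t_b)^2/U$ | $4$ | $0$ |
| triplet, $a=b$ | $0$ | $10$ | $0$ |
| singlet, $a\ne b$, $+$ | $-(t_a+t_b)^2/U_D$ | $-1$ | $-8/3$ |
| singlet, $a\ne b$, $-$ | $-(t_a-t_b)^2/U_D$ | $13/3$ | $0$ |
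| singlet, $a=b$ | $\ge-4t_a^2/U_D$ | $\ge-2/3$ | $\ge-8/3$ |

For springs of stiffness $\kappa$, write $V-Fd=\frac\kappa2(d-d_F)^2+c_0$. The length $d_F>d_0$ increases linearly with $F$ and is assumed to lie in the allowed interval. Define

$$\phi=\frac\kappa2(d_F-d_0)^2,\qquad\nu=\frac{2(d_F-d_0)}\rho,\qquad x=\frac{d-d_0}{d_F-d_0},$$

and choose

$$c_0=\frac{\phi}{\exp(\nu-1)-1},\qquad\theta=\exp(-\nu x),\qquad\gamma=\frac43e_0,\qquad w=4e_0-\phi-c_0 .$$

By Table I, condition (3) follows from $\phi[(1-x)^2-\theta]+c_0(1-\theta)\ge0$. Let $\nu\ge4$. On $0\le x\le1-1/\nu$, we have $1-x\ge\exp(-\nu x/2)$ at both ends, and hence throughout by convexity. For larger $x$, the required inequality follows from $\theta\le\exp(1-\nu)$ and the choice of $c_0$. Since $h\le0$, condition (4) holds with

$$d_s=d_0,\qquad\delta_s=0,\qquad d_l=d_F,\qquad\delta_l=c_0+10e_0\exp(-\nu).$$

Now suppose that

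$$\kappa\rho^2\le e_0/2,\qquad3.71\,e_0\le\phi\le3.89\,e_0 .\tag{18}$$

Then $\nu^2=8\phi/(\kappa\rho^2)>49$, which gives $c_0<0.01e_0$, $\delta<0.1e_0$ and $0.1e_0<w<0.29e_0$. Since $\lambda\gamma>0.39e_0$, condition (5) holds. The wire is therefore trimerized throughout the range of tension (18), just below the value $\phi\simeq4e_0$ at which a pair ceases to be bound.

As $\kappa\rho^2/e_0$ decreases, $\delta/\gamma$ tends to zero, and $J/U=1/4$ satisfies (17), so the trimers are AFM. The exact degeneracy in the first row of Table I is not needed. A change of $k(d)$ of norm at most $\zeta$, together with a shift of $V$ by $\zeta$, preserves (3) and increases $\delta_s$ and $\delta_l$ by at most $2\zeta$.

These results concern the model (1) at strong repulsion. We have not estimated $U_0$ or fitted the parameters to Al. The model has no zigzag or metallic phase, so it does not give the critical distance of 5.2 a.u. reported in Ref. [8]. The Theorem fixes the short–short–long pattern along the whole wire, but does not assert that all long bonds are exactly equal. Its magnetic statement concerns correlations of neighboring trimers, not long-range Néel order.

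In summary, we have proved that a stretched, strongly correlated wire with one $p$ electron per atom forms an insulating row of $^4\Sigma$ trimers without a single defect, whatever its length. This structure is lower in energy than every other pattern of bonds, periodic or not. Hund's rule and the presence of exactly three orbitals select the trimers, and Eq. (17) decides the sign of their magnetic coupling.

---

[1] H. Fröhlich, Proc. R. Soc. London A **223**, 296 (1954); R. E. Peierls, *Quantum Theory of Solids* (Clarendon, Oxford, 1955).

[2] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[3] E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[4] S. A. Brazovskii, I. E. Dzyaloshinskii, and I. M. Krichever, Phys. Lett. A **91**, 40 (1982).

[5] G. Benfatto, G. Gentile, and V. Mastropietro, J. Stat. Phys. **92**, 1071 (1998).

[6] P. Sen, S. Ciraci, A. Buldum, and I. P. Batra, Phys. Rev. B **64**, 195420 (2001).

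[7] A. Ayuela, H. Raebiger, M. J. Puska, and R. M. Nieminen, Phys. Rev. B **66**, 035417 (2002).

[8] T. Ono and K. Hirose, cond-mat/0212603.

[9] T. Ono, S. Tsukamoto, and K. Hirose, cond-mat/0304060. This work also reports a $^4\Sigma_g$ ground state for the isolated linear Al trimer.

[10] M. Bagheri, K. R. Abidi, S. S. Sahoo, S. Singh, and P. Koskinen, arXiv:2608.16232.

[11] K. I. Kugel and D. I. Khomskii, Sov. Phys. Usp. **25**, 231 (1982).

[12] S. Ozaki, K. Mitsumoto, and C. Hotta, arXiv:2606.18014; T. Mizokawa and S. V. Streltsov, arXiv:2609.18614.

[13] M. Greiter, S. Rachel, and D. Schuricht, Phys. Rev. B **75**, 060401(R) (2007).

[14] A. Georges, L. de' Medici, and J. Mravlje, Annu. Rev. Condens. Matter Phys. **4**, 137 (2013). Our $U$ is $U-3J$ in the usual Kanamori notation.

[15] C. W. Bauschlicher, Jr., H. Partridge, S. R. Langhoff, P. R. Taylor, and S. P. Walch, J. Chem. Phys. **86**, 7007 (1987).

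[16] *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[17] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

[18] N. Datta, R. Fernández, and J. Fröhlich, math-ph/9809007; S. Bravyi, D. P. DiVincenzo, and D. Loss, arXiv:1105.0675.
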